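\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity of automorphic quasiregular maps]{Multiplicity of automorphic quasiregular maps: a proof without path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a quasiregular map from $\R^n$ into a closed manifold, automorphic under a discrete group $\Gamma$ of Euclidean isometries with $1 \leq \dim \Gamma \leq n-2$. Kangasniemi showed that $f$ has infinite multiplicity in a fundamental cell if $\Gamma$ has enough translations, and Eriksson-Bique removed the assumption on translations for $\dim \Gamma \leq n-3$. We give a short proof of both results, in which Rickman's path lifting construction is replaced by summing a cutoff function over the fibres of $f$. The method also shows that one nontrivial translation is always enough.
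\end{abstract}

\maketitle

\section{Introduction}

Let $N$ and $M$ be oriented Riemannian $n$-manifolds. We call a continuous map $f \in W^{1,n}_{\mathrm{loc}}(N,M)$ \emph{$K$-quasiregular} if $\abs{Df}^n \leq K J_f$ almost everywhere. Its \emph{multiplicity} in a set $D \subset N$ is $\sup_{y \in M} \#(D \cap f^{-1}\{y\})$.

The exponential function is injective in a period strip. Martio found that nothing similar can happen when the periods span a subspace of codimension at least two.

\begin{thm}[{\cite[Theorem 1.1]{Martio}}]\label{thm:martio}
If the periods of a quasiregular map from $\R^n$ into $\R^n$ or $\Sph^n$ span a subspace of dimension $k$, where $1 \leq k \leq n-2$, then the multiplicity of the map in a period strip is infinite.
\end{thm}

Kangasniemi \cite{Kan} extended this from lattices to discrete subgroups $\Gamma$ of the isometry group $E(n)$ of $\R^n$. A map $f$ on $\R^n$ is \emph{automorphic} under $\Gamma$ if it is constant on each orbit. Of a \emph{fundamental cell} we only need to know that it meets each orbit exactly once. We write $\dim \Gamma$ for the maximal rank of a free abelian subgroup of $\Gamma$, and $\Gamma_T$ for the group of translations in $\Gamma$. Our purpose is to give a simple proof of the following theorem.

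\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Kan}}]\label{thm:main}
Let $f \colon \R^n \to M$ be a quasiregular map into a closed oriented Riemannian $n$-manifold, automorphic under a discrete group $\Gamma \leqslant E(n)$. Put $k = \dim \Gamma$ and $l = \dim \Gamma_T$. Assume that $0 < k < n$ and that
\[
	\textup{(a)} \quad \frac{l}{k} > \frac{1}{n-k}
	\qquad \text{or} \qquad
	\textup{(b)} \quad k \leq n-3.
\]
Then the multiplicity of $f$ in a fundamental cell of $\Gamma$ is infinite.
\end{thm}

Case (a) is the main theorem of \cite{Kan}. It forces $k \leq n-2$, and it contains Theorem \ref{thm:martio}. Case (b) is an improvement due to Eriksson-Bique, recorded in the same paper.

The only earlier proofs that we know of, those in \cite{Martio} and \cite{Kan}, rest on a construction of Rickman \cite{Rickman75}. One analyses how the preimages of growing spherical caps merge, builds paths whose lifts join two prescribed half-lines in spite of the branching, and estimates the modulus of these paths. Poletskii's inequality then gives a contradiction. A separate argument, using normal families and the Picard theorem of Holopainen and Rickman, provides a limit of $f$ at infinity.

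We use none of these tools. Suppose that the multiplicity is finite, and take a cutoff function $u$ of a tube around a half-line in the quotient space. The sum of $u$ over the fibres of $f$ is a function on $M$ whose $n$-energy is controlled by that of $u$; this takes one integration by parts, and the branching plays no role. By the Sobolev embedding on spheres, the sum is at least $1/2$ on most small spheres around the limit of $f$ at infinity. But the tubes are thin, so the average of the sum over all half-lines is uniformly small, which is a contradiction. The inequality behind this argument, Lemma \ref{lem:key}, also yields the existence of the limit.

Several ingredients are borrowed. The push-forward of functions is classical; see \cite[pp.\ 263--268]{HKM}, and \cite{KP} for differential forms. Oscillation estimates on spheres go back to Gehring \cite{Gehring}. Comparing half-lines in the domain with spheres in the target is Martio's plan. Lemma \ref{lem:tubes} adapts the count of rotational parts and the choice of a generic direction in \cite[Sections 2 and 8]{Kan}, as well as Eriksson-Bique's use of an invariant subspace. What we add is the way of combining the push-forward with an average over tubes.

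\medskip

Theorem \ref{thm:main} leaves open the case $k = n-2$, $l \leq k/2$. Adding Trudinger's inequality to the proof settles this case for $l \geq 1$. We make no claim about the case $k = n-2$, $l = 0$.

\begin{thm}\label{thm:one}
Theorem \ref{thm:main} remains true if \textup{(a)} is replaced by the assumption that $k \leq n-2$ and $l \geq 1$.
\end{thm}

The second main result of \cite{Kan} concerns the groups that give rise to Latt\`es-type maps. It too has a short proof, which we include.

\begin{thm}[{\cite[Theorem 1.5]{Kan}}]\label{thm:lattes}
If $\Gamma \leqslant E(n)$ is discrete and $A \Gamma A^{-1} \subset \Gamma$ for an expanding linear conformal map $A$, then $\dim \Gamma_T = \dim \Gamma$.
\end{thm}

When $l = k$, condition (a) holds for all $1 \leq k \leq n-2$. Hence Theorems \ref{thm:main} and \ref{thm:lattes} give the following consequence.

\begin{cor}[{\cite[Corollary 1.6]{Kan}}]
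Let $\Gamma$ be as in Theorem \ref{thm:lattes}. If the orbits of $\Gamma$ are exactly the nonempty fibres of a quasiregular map from $\R^n$ into a closed oriented Riemannian $n$-manifold, then $\dim \Gamma \in \{0, n-1, n\}$.
\end{cor}

\subsection{Structure of this paper}
Section \ref{sect:isom} sets up the quotient manifold. Section \ref{sect:lattes} proves Theorem \ref{thm:lattes} and is not used afterwards. The basic inequality is derived in Section \ref{sect:push} and applied to the limit at infinity in Section \ref{sect:limit}. The tubes are studied in Section \ref{sect:tubes}. Theorems \ref{thm:main} and \ref{thm:one} are proved in Sections \ref{sect:main} and \ref{sect:one}, respectively.

\section{Euclidean isometries}\label{sect:isom}

We need only the classical structure theorem for discrete groups; see \cite[Theorem 3.2.8]{Wolf} or \cite[Section 5.4]{Ratcliffe}.

\begin{thm}[Bieberbach]\label{thm:bieberbach}
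A discrete group $\Gamma \leqslant E(n)$ has a free abelian subgroup $G$ of finite index which preserves an affine subspace $V$ and acts faithfully on $V$ as a cocompact lattice of translations.
\end{thm}

In particular $\dim V = k$. Put $m = n-k$, and choose positively oriented Euclidean coordinates $(x,z) \in \R^k \times \R^m$ in which $V = \R^k \times \{0\}$. Then $G$ consists of the maps
\[
	(x,z) \mapsto (x + \lambda, O_\lambda z), \qquad \lambda \in \Lambda,
\]
where $\Lambda$ is a lattice in $\R^k$ and $\lambda \mapsto O_\lambda$ is a homomorphism into $O(m)$. Passing to a subgroup of index at most two, we assume that $\det O_\lambda = 1$. The kernel $\Lambda_0$ of this homomorphism corresponds to $G \cap \Gamma_T$, so it has rank $l$.

The action of $G$ is free, so $N = \R^n / G$ is an oriented flat manifold. The function $r = \abs{z}$ descends to a proper function on $N$, and we write $N_R = \{r \geq R\}$. Polar coordinates in $z$ give
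\begin{equation}\label{eq:polar}
	\int_N h(r) = c_N \int_0^\infty h(\rho) \rho^{m-1} \dd \rho
\end{equation}
for Borel functions $h \geq 0$, with a constant $c_N > 0$. If $m \geq 2$, the shells $\{R \leq r \leq R'\}$ are connected.

\section{Discrete groups and expanding maps}\label{sect:lattes}

As in \cite{Kan}, we produce translations as commutators with $A$. In this section we use the original coordinates, in which $A$ is linear.

\begin{proof}[Proof of Theorem \ref{thm:lattes}]
Write $A = \mu O$ with $\mu > 1$ and $O \in O(n)$. Let $H \leqslant O(n)$ be the closure of the group of linear parts of $\Gamma$, and let $T$ be the identity component of $H$. By Theorem \ref{thm:bieberbach}, $H$ has a closed abelian subgroup of finite index, so $T$ is a torus, possibly trivial.

The hypothesis gives $OHO^{-1} \subset H$. Hence $OTO^{-1} \subset T$, and equality holds by dimension. Conjugation by $O$ therefore permutes the finitely many weights of $T$ on $\mathbb{C}^n$. Some power of $O$ fixes all of them, and so commutes with $T$. Replacing $A$ by a power, we may assume that $A$ commutes with $T$.

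The maps $\gamma(p) = Bp + b$ in $\Gamma$ with $B \in T$ form a subgroup $\Gamma_0$ of finite index. For such $\gamma$ we have $A\gamma A^{-1}(p) = Bp + Ab$, so $A \gamma A^{-1}\gamma^{-1} \in \Gamma$ is the translation by $(A-I)b$. Let $W$ be the $l$-dimensional span of the translation vectors of $\Gamma_T$. Since $A - I$ is invertible, the $\Gamma_0$-orbit of the origin lies in $(A-I)^{-1}W$. On the other hand, $G \cap \Gamma_0$ acts cocompactly on $V$, so $V$ lies in a bounded neighborhood of this orbit. Thus $k \leq l$, and the reverse inequality is trivial.
\end{proof}

\section{Push-forward of cutoff functions}\label{sect:push}

For the rest of the paper, we assume that $1 \leq k \leq n-2$ and that $f \colon \R^n \to M$ is $K$-quasiregular, automorphic under $\Gamma$, and of finite multiplicity in a fundamental cell. We may take $M$ to be connected. Each $\Gamma$-orbit consists of at most $[\Gamma : G]$ orbits of $G$. Hence $f$ descends to a $K$-quasiregular map, still denoted by $f \colon N \to M$, whose multiplicity $q$ is finite. In particular, $f$ is not constant. The letters $C$ and $c$ denote positive constants that depend only on $M$, $K$, $q$, $G$ and the exponent $\beta$ of Section \ref{sect:tubes}.

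The \emph{push-forward} of a function $u$ on $N$ is
\[
	f_* u(y) = \sum_{p \in f^{-1}\{y\}} u(p), \qquad y \in M.
\]
We use two basic facts about non-constant quasiregular maps \cite[I.4.1 and I.4.14]{Rickman93}: they are open, and they obey the change of variables formula. The latter says that, for Borel functions $u \geq 0$ on $N$ and $h \geq 0$ on $M$, the function $f_* u$ is measurable and
\begin{equation}\label{eq:cov}
	\int_N u \, (h \circ f) J_f = \int_M (f_* u) \, h.
	\quad \text{In particular,} \quad
	\int_N (h \circ f) J_f \leq q \int_M h.
\end{equation}
We also use that $d(f^*\tau) = f^* d\tau$ weakly for smooth $(n-1)$-forms $\tau$. This holds for every continuous map in $W^{1,n}_{\mathrm{loc}}$, by mollification in charts.

\begin{lemma}\label{lem:push}
If $u \geq 0$ is a compactly supported Lipschitz function on $N$, then $f_* u \in W^{1,n}(M)$ and $\norm{\nabla f_* u}_n \leq C \norm{\nabla u}_n$.
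\end{lemma}

\begin{proof}
The function $f_* u$ is bounded. Let $\tau$ be a smooth $(n-1)$-form on $M$, and put $n' = n/(n-1)$. Almost everywhere,
\[
	\abs{f^*\tau}^{n'} \leq \abs{Df}^n \, (\abs{\tau}^{n'} \circ f) \leq K (\abs{\tau}^{n'} \circ f) J_f .
\]
By \eqref{eq:cov}, integration by parts and H\"older's inequality,
\[
	\Bigl| \int_M (f_* u) \, d\tau \Bigr|
	= \Bigl| \int_N u \, f^* d\tau \Bigr|
	= \Bigl| \int_N du \wedge f^*\tau \Bigr|
	\leq (Kq)^{1/n'} \norm{\nabla u}_n \norm{\tau}_{n'}.
\]
The claim follows from the duality of $L^n$ and $L^{n'}$.
\end{proof}

Fix $t_0 > 0$, smaller than the injectivity radius of $M$, such that normal coordinates are $2$-bilipschitz on every ball of radius $t_0$.

\begin{lemma}\label{lem:key}
Let $u \geq 0$ be a compactly supported Lipschitz function on $N$ which equals $1$ in a neighborhood of a connected set $E$. Let $a \in M$, put $\delta = \dist(f(\cdot), a)$, and let $0 < s < t \leq t_0$. If $E$ contains a point where $\delta \leq s$ and a point where $\delta \geq t$, then
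\[
	\log \frac{t}{s} \leq C \int_N \abs{\nabla u}^n + C \int_{\{s < \delta < t\}} \frac{u J_f}{\delta^n}.
\]
\end{lemma}

\begin{proof}
Let $v = f_* u$, and let $S_\rho \subset M$ be the sphere of radius $\rho \in (s,t)$ around $a$. For almost every $\rho$, the restriction of $v$ belongs to $W^{1,n}(S_\rho)$. As $n > \dim S_\rho$, the Sobolev--Morrey embedding and scaling bound its essential oscillation $\omega(\rho)$ by
\[
	\omega(\rho)^n \leq C \rho \int_{S_\rho} \abs{\nabla v}^n .
\]
The connected set $f(E)$ meets $S_\rho$, and since $f$ is open, $v \geq 1$ in a neighborhood of $f(E)$. So $v \geq 1$ on a subset of $S_\rho$ of positive area. Hence either $\omega(\rho) \geq 1/2$, or $v \geq 1/2$ almost everywhere on $S_\rho$. In both cases,
\[
	\frac{1}{\rho} \leq C \int_{S_\rho} \abs{\nabla v}^n + C \int_{S_\rho} \frac{v}{\rho^n}.
\]
Integrate over $\rho \in (s,t)$. Then apply Lemma \ref{lem:push} to the first term and \eqref{eq:cov} to the second.
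\end{proof}

\section{The limit at infinity}\label{sect:limit}

For $3 \leq R < R'$, let $\eta_{R,R'} \colon N \to [0,1]$ be the continuous function of $r$ which is $1$ on $[R/2, 2R']$, vanishes outside $[R/3, 3R']$, and is affine on the two remaining intervals. Then $\abs{\nabla \eta_{R,R'}} \leq 3/r$, so \eqref{eq:polar} and $k \geq 1$ give
\begin{equation}\label{eq:eta}
	\int_N \abs{\nabla \eta_{R,R'}}^n \leq C \int_{R/3}^\infty \rho^{m-1-n} \dd \rho \leq C R^{-k}.
\end{equation}
The existence of the limit below is known from \cite[Lemma 3.1]{Martio} and \cite[Section 6]{Kan}. Here it follows directly from Lemma \ref{lem:key}.

\begin{lemma}\label{lem:limit}
For all large $R$,
\[
	(\diam f(N_R))^n \leq C \int_{N_{R/3}} J_f .
\]
Consequently, $f(p)$ tends to a point $a \in M$ as $r(p) \to \infty$.
\end{lemma}

\begin{proof}
The shell $E = \{R \leq r \leq R'\}$ is connected, and $D = \diam f(E)$ is positive. Fix $c \in (0, 1/2)$ with $c \diam M \leq t_0$. Apply Lemma \ref{lem:key} with $u = \eta_{R,R'}$, $t = cD$ and $s = t/2$, taking any point of $f(E)$ as the center. By \eqref{eq:eta},
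\[
	\log 2 \leq C R^{-k} + C D^{-n} \int_{N_{R/3}} J_f .
\]
For large $R$ the first term on the right is at most $(\log 2)/2$, and letting $R' \to \infty$ gives the estimate. Since $\int_N J_f \leq q \vol(M) < \infty$, the nested compact sets $\overline{f(N_R)}$ shrink to a point.
\end{proof}

\section{Thin tubes}\label{sect:tubes}

For $e \in \Sph^{m-1}$, let $L_e \subset N$ be the image of the half-line $\{0\} \times [0,\infty)e$. Let $\sigma$ be the rotation invariant probability measure on $\Sph^{m-1}$. Given $\beta \in (0,1)$, we define
\[
	\theta_\beta(p) = \sigma\bigl(\{ e : \dist(p, L_e) < 2r(p)^\beta \}\bigr).
\]
This is the probability that $p$ lies in the tube of width $2r^\beta$ around a random half-line.

\begin{lemma}\label{lem:tubes}
If $\beta < (m-1)/(n-l-1)$, or if $m \geq 3$, then $\sup_{N_R} \theta_\beta \to 0$ as $R \to \infty$.
\end{lemma}

\begin{proof}
Let $p$ be the image of $(x,z)$, where $r = \abs{z} \geq 1$, and put $w = r^\beta$. If $\dist(p, L_e) < 2w$, there are $\lambda \in \Lambda$ and $\rho \geq 0$ with $\abs{x + \lambda} < 2w$ and $\abs{O_\lambda z - \rho e} < 2w$. Then $\abs{\rho - r} < 2w$, and therefore
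\begin{equation}\label{eq:close}
	\abs{x + \lambda} < 2w, \qquad \abs{e - O_\lambda z / r} < 4w/r.
\end{equation}

The ball $B(-x, 3w) \subset \R^k$ contains at most $Cw^k$ points of $\Lambda$. It contains at least $cw^l$ points of each coset of $\Lambda_0$ that meets $B(-x,2w)$. So at most $Cw^{k-l}$ different matrices $O_\lambda$ occur in \eqref{eq:close}, and each confines $e$ to a cap of radius $4w/r$. Hence
\[
	\theta_\beta(p) \leq C w^{k-l} (w/r)^{m-1} = C r^{\beta(n-l-1) - (m-1)},
\]
which proves the first case.

Suppose now that $m \geq 3$. The commuting matrices $O_\lambda$ have a common complex eigenvector. Its real and imaginary parts span an invariant subspace of $\R^m$ of dimension $1$ or $2$. The orthogonal projection $P$ onto this subspace commutes with every $O_\lambda$, so \eqref{eq:close} confines $\abs{Pe}$ to the interval of length $8w/r$ centered at $\abs{Pz}/r$. As the subspace is proper and nonzero, the level sets of $e \mapsto \abs{Pe}$ are $\sigma$-null. The distribution function of $\abs{Pe}$ is thus uniformly continuous, and the claim follows since $w/r \to 0$.
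\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

Let $a$ be the limit from Lemma \ref{lem:limit}, and put
\[
	\delta = \dist(f(\cdot), a), \qquad s(R') = \max_{\{r = R'\}} \delta .
\]
Then $s(R') \to 0$ as $R' \to \infty$. Averaging Lemma \ref{lem:key} over the tubes limits the speed of this convergence.

\begin{lemma}\label{lem:average}
Suppose that $\beta \in (0,1)$ satisfies one of the conditions of Lemma \ref{lem:tubes}. Then there is $t > 0$ such that, for all large $R'$,
\begin{equation}\label{eq:average}
	\log \frac{t}{s(R')} \leq C \int_1^{3R'} \rho^{m-1-n\beta} \dd \rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps > 0$ be a constant to be chosen below. Fix $R \geq 3$ so large that $\theta_\beta \leq \eps$ on $N_{R/3}$ and that $N_R$ avoids the finite set $f^{-1}\{a\}$. Choose $t \in (0, t_0]$ with $\delta \geq t$ on the compact set $\{r = R\}$. For all large $R' > R$, the number $s = s(R')$ satisfies $0 < s < t$.

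Let $\phi(\xi) = \min\{1, \max\{0, 2 - \xi\}\}$, and define
\[
	u_e = \eta_{R,R'} \cdot \phi\bigl( r^{-\beta} \dist(\cdot, L_e) \bigr), \qquad e \in \Sph^{m-1}.
\]
These are Lipschitz functions supported in $\{1 \leq r \leq 3R'\}$, and $u_e(p)$ is a Borel function of $(e,p)$. Both $r$ and $\dist(\cdot, L_e)$ are $1$-Lipschitz, so where $r \geq 1$ and $\dist(\cdot, L_e) \leq 2r^\beta$, the argument of $\phi$ has gradient at most $r^{-\beta} + 2\beta/r \leq 3r^{-\beta}$. Together with the choice of $R$, this gives
\begin{equation}\label{eq:ue}
	\abs{\nabla u_e} \leq 6 r^{-\beta}
	\qquad \text{and} \qquad
	\int_{\Sph^{m-1}} u_e(p) \dd \sigma(e) \leq \eps \quad \text{for all } p \in N.
\end{equation}

The function $u_e$ equals $1$ near the segment $L_e \cap \{R \leq r \leq R'\}$. At one end of this segment $\delta \geq t$, and at the other $\delta \leq s$. So Lemma \ref{lem:key} applies to every $u_e$. Bound its first term by \eqref{eq:ue} and \eqref{eq:polar}, and then integrate with respect to $\sigma$. We obtain
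\[
	\log \frac{t}{s} \leq C \int_1^{3R'} \rho^{m-1-n\beta} \dd \rho + C \eps \int_{\{s < \delta < t\}} \frac{J_f}{\delta^n}.
\]
By \eqref{eq:cov}, the last integral is at most $Cq \int_s^t \rho^{-1} \dd \rho$. Hence the last term is at most $C_1 \eps \log(t/s)$, where $C_1$ does not depend on $\eps$, $R$, $R'$ or $t$. Taking $\eps = 1/(2C_1)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both (a) and (b) imply $k \leq n-2$. Suppose that the multiplicity is finite, so that we are in the setting of Section \ref{sect:push}. Condition (a) says that $ml > n - m$, which is equivalent to
\[
	\frac{m}{n} < \frac{m-1}{n-l-1}.
\]
Condition (b) says that $m \geq 3$. In either case, Lemma \ref{lem:average} applies with some $\beta \in (m/n, 1)$. As $R' \to \infty$, the right side of \eqref{eq:average} then stays bounded, while the left side tends to infinity. This is a contradiction.
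\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sect:one}

So far we have used only that $s(R') \to 0$. A rate of convergence allows narrower tubes. We get one from Trudinger's inequality \cite{Trudinger}; see \cite{Fontana} for closed manifolds. It states that if $v \in W^{1,n}(M)$ has mean value $\bar v$, and $b > 0$ satisfies $\norm{\nabla v}_n \leq b$, then
\[
	\int_M \exp\Bigl( c \bigl(\abs{v - \bar v}/b\bigr)^{n/(n-1)} \Bigr) \leq C.
\]

\begin{lemma}\label{lem:decay}
For all large $R$, we have $s(R) \leq C \exp(-cR^{k/(n-1)})$.
\end{lemma}

\begin{proof}
Let $v = f_* \eta_{R,R'}$. By Lemma \ref{lem:push} and \eqref{eq:eta}, we may take $b = CR^{-k/n}$. By \eqref{eq:cov}, $\int_M v \leq \int_{N_{R/3}} J_f$, so $\bar v \leq 1/2$ for all large $R$, independently of $R'$. Since $v \geq 1$ on $f(\{R \leq r \leq R'\})$, Trudinger's inequality bounds the volume of this set by $C\exp(-cR^{k/(n-1)})$. Letting $R' \to \infty$ and using \eqref{eq:cov}, we get
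\[
	\int_{N_R} J_f \leq q \vol(f(N_R)) \leq C \exp(-cR^{k/(n-1)}).
\]
As $s(R) \leq \diam f(N_R)$, the claim follows from Lemma \ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose again that the multiplicity is finite. Since $l \geq 1$ and $2 \leq m < n$, we may choose $\beta$ with
\[
	\frac{m-1}{n-1} < \beta < \min\Bigl\{ \frac{m}{n}, \frac{m-1}{n-l-1} \Bigr\}.
\]
Lemmas \ref{lem:average} and \ref{lem:decay} then show that $R^{k/(n-1)} = O(R^{m - n\beta})$ as $R \to \infty$. This is impossible, because
\[
	m - n\beta < m - \frac{n(m-1)}{n-1} = \frac{k}{n-1}. \qedhere
\]
\end{proof}

\end{document}
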